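\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eF}{\ensuremath{\mathsf{eFrege}}}
\newcommand{\eFR}{\ensuremath{\mathsf{eFrege}{+}\forall\mathsf{red}}}
\newcommand{\LDQ}[1]{\textsf{LD-Q(\ensuremath{#1})-Res}}
\newcommand{\QU}[1]{\textsf{QU(\ensuremath{#1})-Res}}
\newcommand{\IRM}[1]{\textsf{IRM(\ensuremath{#1})-calc}}
\newcommand{\IR}[1]{\textsf{IR(\ensuremath{#1})-calc}}
\newcommand{\EXP}[1]{\textsf{\ensuremath{\forall}Exp(\ensuremath{#1})+Res}}
\newcommand{\LQU}{\textsf{LQU\ensuremath{^+}-Res}}
\newcommand{\LQUD}{\textsf{LQU\ensuremath{^+[D]}-Res}}
\newcommand{\Dtrv}{\mathcal{D}^{\mathrm{trv}}}
\newcommand{\Dstd}{\mathcal{D}^{\mathrm{std}}}
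\newcommand{\Drrs}{\mathcal{D}^{\mathrm{rrs}}}
\newcommand{\Dtf}{\mathcal{D}^{\mathrm{tf}}}
\newcommand{\Dpure}{\mathcal{D}^{\forall\mathrm{pure}}}
\newcommand{\Dptf}{\mathcal{D}^{\mathrm{ptf}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\und}{\mathord{-}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\inst}{inst}
\DeclareMathOperator{\Keep}{Keep}
\DeclareMathOperator{\Live}{Live}
\DeclareMathOperator{\Used}{Used}
\DeclareMathOperator{\Has}{Has}
\DeclareMathOperator{\In}{In}

\title{Uniform Certification in QBF with Dependency Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that extended QBF Frege p-simulates IRM-Calculus and Long-Distance Q-Resolution even when these calculi are strengthened by the standard, reflexive resolution path, tautology-free or pure-path dependency scheme. This extends simulations of Chew and Slivovsky and of Chew, and proves a conjecture of Chew and Peitl. All the simulations use one strategy, which prunes the graph of the proof and never consults annotations, merged literals or the scheme.

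We also show that universal pivots form a barrier. With any of these schemes, QU-Resolution has no polynomial-time strategy extraction unless $\mathsf{P}=\PSPACE$, and extended QBF Frege does not simulate it unless $\PSPACE\subseteq\mathsf{P/poly}$. The simulation is restored when resolution paths may pass through universal variables.
\end{abstract}

\section{Introduction}

Solvers for Quantified Boolean Formulas (QBF) rest on several quite different kinds of reasoning. Clause learning corresponds to long-distance Q-resolution, while expansion corresponds to \textsf{$\forall$Exp+Res} and its refinements \textsf{IR-calc} and \textsf{IRM-calc}~\cite{BCJ19}. Both can be combined with a \emph{dependency scheme}, which inspects the matrix and discards some of the dependencies imposed by the prefix. A common format for certifying solvers has to simulate all such combinations.

Chew and Slivovsky~\cite{CS24} showed that extended QBF Frege (\eFR) p-simulates \textsf{IRM-calc}, \LQU{} and Merge Resolution. They left dependency schemes open. Chede and Shukla~\cite{ChS21} extended the result on Merge Resolution to a family of related systems. Chew~\cite{Che25} then simulated long-distance Q-resolution with the reflexive resolution path scheme $\Drrs$. To our knowledge this is the strongest previous simulation of a dependency calculus by \eFR.

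Later work moved to stronger simulating systems, designed for dependency QBF (DQBF). Chew and Peitl~\cite{CP25} simulated \IR{\Drrs} using independent extension variables. Their system also p-simulates \textsf{QRAT}, so it has no strategy extraction unless $\mathsf P=\PSPACE$~\cite{CC20}. In~\cite{CP26} they introduced the pure-path scheme $\Dpure$ and a checking format \textsf{DQRAT}$+\Dpure$ of the same strength. They conjectured that this format p-simulates \LDQ{\Dpure}. The obstacle is that long-distance resolution is unsound for DQBF, as is \textsf{IRM-calc}~\cite{BCSS16}.

In this paper we show that \eFR{} already suffices. It p-simulates both \LDQ{\mathcal D} and \IRM{\mathcal D} for the standard scheme $\Dstd$, for $\Drrs$, for the tautology-free scheme $\Dtf$ and for $\Dpure$. The theorems hold for every dependency relation that comes with a short propositional proof that it accounts for resolution paths. The conjecture follows. So do soundness and strategy extraction for \IRM{\mathcal D}, of which we know no earlier proof, even for $\Drrs$. We then prove that the corresponding statement for universal pivots is false unless $\PSPACE\subseteq\mathsf{P/poly}$. Table~\ref{tab} summarises the picture.

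\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & $\Dtrv$ & $\Dstd$, $\Drrs$ & $\Dtf$, $\Dpure$\\ \hline
\LDQ{\mathcal D} & yes \cite{CS24} & yes \cite{Che25} & \textbf{yes} (Thm.~\ref{thm:ldq})\\
\EXP{\mathcal D}, \IR{\mathcal D} & yes \cite{CS24} & \textbf{yes} (Cor.~\ref{cor:irm}) & \textbf{yes} (Cor.~\ref{cor:irm})\\
\IRM{\mathcal D} & yes \cite{CS24} & \textbf{yes} (Thm.~\ref{thm:irm}) & \textbf{yes} (Thm.~\ref{thm:irm})\\
\QU{\mathcal D} & yes \cite{CS24} & \textbf{no} (Cor.~\ref{cor:qu}) & \textbf{no} (Cor.~\ref{cor:qu})
\end{tabular}
\caption{Does \eFR{} p-simulate the calculus? Bold entries are proved here. The negative ones assume $\mathsf P\neq\PSPACE$.}
\label{tab}
\end{table}

Like~\cite{CS24,Che25}, we extract a strategy, verify it in propositional logic, and finish with the reduction argument of Beyersdorff, Bonacina, Chew and Pich~\cite{BBCP20}. Our strategy is a form of the round-based extraction of Goultiaeva, Van Gelder and Bacchus~\cite{GVB11}, which Chew~\cite{Che25} first formalised in \eF. The idea of finding a resolution path at the first step where two polarities meet comes from soundness proofs for $\Drrs$~\cite{SS16,PSS19}. What we add is to run the rounds on a skeleton that all the calculi share, and to reason about paths in the skeleton once. The rules of each calculus then enter only through short invariants on the original, unrestricted proof. The negative result adapts the idea of playing a game against its dual, which Chew and Clymo~\cite{CC20} used for \textsf{QRAT}.

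Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:strategy} builds the strategy. Sections~\ref{sec:ldq} and~\ref{sec:irm} give the simulations of long-distance resolution and expansion. Section~\ref{sec:qu} treats universal pivots.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantified Boolean Formulas}

We consider closed prenex QBFs $\Phi=\Pi\phi$, where the matrix $\phi$ is a set of non-tautological clauses. The prefix orders the variables from left to right as $z_1<\dots<z_n$, and we put $Z_t=\{z_1,\dots,z_t\}$. The complement of a literal $\ell$ is $\bar\ell$. For a clause $A$, we write $A_{<u}$ for the subclause of all literals left of $u$.

A \emph{strategy} gives each universal variable $u$ a function $h_u$ of the variables left of $u$. It is \emph{winning} if every assignment with $u=h_u$ for all $u$ falsifies $\phi$. A proof system has \emph{strategy extraction} if circuits for a winning strategy can be computed from a refutation in polynomial time. A system \emph{simulates} another if its shortest refutations are at most polynomially longer, and \emph{p-simulates} it if refutations can be translated in polynomial time.

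\subsection{Extended Frege+$\forall$-Red}

Extended Frege (\eF) is Frege with extension variables, which name the gates of circuits. In \eFR, an extension variable is quantified existentially just after the variables that define it. The reduction rule substitutes $0$ or $1$ for a universal variable that is rightmost in a line. This system is sound and has strategy extraction~\cite{BBCP20}.

A \emph{verified strategy} for $\Phi$ consists of circuits $h_u$, each reading only variables left of $u$, and an \eF{} derivation of $\bot$ from $\phi$ and the formulas $u\leftrightarrow h_u$.

\begin{lem}[\cite{BBCP20,CS24}]\label{lem:red}
A verified strategy for $\Phi$ can be turned into an \eFR{} refutation of $\Phi$ in polynomial time.
\end{lem}

\begin{proof}
Let $u_1<\dots<u_k$ be the universal variables. Discharging the hypotheses $u_i\leftrightarrow h_{u_i}$ gives $\bigvee_{i\le k}(u_i\oplus h_{u_i})$, where $h_{u_i}$ is an extension variable left of $u_i$. Reduce $u_k$ once with $0$ and once with $1$. The two results imply $\bigvee_{i<k}(u_i\oplus h_{u_i})$. Repeat until the disjunction is empty.
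\end{proof}

\subsection{Dependency Schemes}

A \emph{dependency relation} $D$ for $\Phi$ is a set of pairs $(u,x)$ with $u$ universal, $x$ existential and $u<x$. If $(u,x)\in D$ we say that $x$ \emph{depends on} $u$. A \emph{dependency scheme} $\mathcal D$ assigns such a relation to each QBF. The trivial scheme $\Dtrv$ contains all these pairs.

The standard scheme $\Dstd$~\cite{SS09} contains $(u,x)$ if a sequence of clauses leads from a clause with variable $u$ to a clause with variable $x$, and consecutive clauses share an existential variable right of $u$.

A \emph{$u$-path} is a sequence $A_1,\ell_1,A_2,\dots,\ell_{k-1},A_k$ of clauses of $\phi$ and existential literals right of $u$, such that
\[
u\in A_1,\qquad \bar u\in A_k,\qquad \ell_i\in A_i,\qquad \bar\ell_i\in A_{i+1},\qquad \var(\ell_i)\ne\var(\ell_{i+1}).
\]
It \emph{passes through} the variables $\var(\ell_i)$. It is \emph{pure} if $A_2,\dots,A_{k-1}$ contain neither $u$ nor $\bar u$. Two clauses \emph{clash} on a variable if they contain it with opposite signs. Each of the following schemes contains $(u,x)$ exactly when a $u$-path of the stated kind passes through $x$.
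\begin{itemize}
\item $\Drrs$~\cite{SS16}: any $u$-path.
\item $\Dtf$~\cite{BBP20}: no two consecutive clauses clash on an existential variable that precedes all universal variables.
\item $\Dpure$~\cite{CP26}: a pure $u$-path.
\item $\Dptf$: a pure $u$-path in which no two consecutive clauses clash on any variable left of $u$.
\end{itemize}
We introduce $\Dptf$ in order to treat the others together. We have
\[
\Dptf\subseteq\Dtf\cap\Dpure,\qquad \Dtf\cup\Dpure\subseteq\Drrs\subseteq\Dstd\subseteq\Dtrv .
\]
Smaller schemes can shorten proofs exponentially. For instance, Q-resolution with $\Dtf$ is exponentially stronger than with $\Drrs$~\cite{BBP20}.

\section{A Common Strategy for Resolution Calculi}\label{sec:strategy}

\subsection{Skeletons}

A skeleton records how existential literals travel through a refutation.

\begin{defi}
A \emph{skeleton} for $\Phi$ is a sequence of \emph{lines}. Each line has a finite set of \emph{occurrences}, and each occurrence $o$ is labelled with an existential literal $\lit(o)$, whose variable is $\var(o)$. There are three kinds of line.
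\begin{itemize}
\item An \emph{axiom} belongs to a clause $A\in\phi$ and has one occurrence for each existential literal of $A$.
\item A \emph{unary} line has one incoming edge, from an earlier line.
\item A \emph{binary} line has incoming edges $e_1,e_2$ from earlier lines $C_1,C_2$. Each $e_j$ has a \emph{pivot} $p_j$, which is an occurrence of $C_j$, and $\lit(p_1)$ and $\lit(p_2)$ are complementary.
\end{itemize}
Every edge maps the occurrences of its premise, except its pivot, to occurrences of its conclusion with the same label. The map need not be injective or surjective. The last line $\Omega$ has no occurrences.
\end{defi}

The symbols $C_j,e_j,p_j$ will always refer to the binary line under discussion.

\subsection{Building the Strategy}

As the variables are assigned, we delete edges from the skeleton. Stage $t\in\{0,\dots,n\}$ describes the situation once $Z_t$ is assigned. Put $\Keep^{-1}(e)=1$ for all edges. For each $t$ we define extension variables, going through the lines in order.
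\begin{itemize}
\item For an occurrence $o$ of an axiom, $\Live^t(o):=\lit(o)$ if $\var(o)\in Z_t$, and $\Live^t(o):=1$ otherwise.
\item The edge of a unary line has $\Keep^t(e):=1$.
\item For a binary line, let $B$ abbreviate $\Keep^{t-1}(e_1)\wedge\Keep^{t-1}(e_2)$, and put
\begin{align*}
\Keep^t(e_1)&:=\Keep^{t-1}(e_1)\wedge\neg\bigl(B\wedge\Live^t(p_1)\wedge\neg\Live^t(p_2)\bigr),\\
\Keep^t(e_2)&:=\Keep^{t-1}(e_2)\wedge\neg\bigl(B\wedge\neg\Live^t(p_1)\bigr).
\end{align*}
\item For an occurrence $o$ of a unary or binary line, $\Live^t(o)$ is the disjunction of $\Keep^t(e)\wedge\Live^t(q)$ over the incoming edges $e$ and the occurrences $q$ that $e$ maps to $o$.
\end{itemize}
So a line that still has two premises, one of which has lost its pivot, retains only such a premise. If a disjunct $\Keep^t(e)\wedge\Live^t(q)$ is true, we call $q$ an \emph{origin} of $o$ along $e$.

Going backwards, put $\Used^t(\Omega):=1$. For any other line $C$, let $\Used^t(C)$ be the disjunction of $\Keep^t(e)\wedge\Used^t(C')$ over all edges $e$ from $C$ to a line $C'$. We speak of \emph{kept} edges, \emph{live} occurrences and \emph{used} lines. A \emph{kept premise} is the source of a kept edge.

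Now let $u=z_{t+1}$ be universal and $c\in\{u,\bar u\}$. For an axiom $C$ with clause $A$, let $\Has_c(C)$ be $1$ if $c\in A$ and $0$ otherwise. For any other line, $\Has_c(C)$ is the disjunction of $\Keep^t(e)\wedge\Has_c(C')$ over the edges $e$ from a premise $C'$ to $C$. The \emph{type} of $C$ is the set of those $c\in\{u,\bar u\}$ for which $\Has_c(C)$ holds. The strategy is
\[
h_u:=\Has_{\bar u}(\Omega).
\]
This circuit has polynomial size and reads only existential variables left of $u$.

\paragraph{Short proofs.}
The lemmas below are families of propositional statements about these extension variables. We say that they have \emph{short proofs} if \eF{} derivations of all instances can be constructed in time polynomial in the input. We give the derivations in words. Each is an induction over stages or lines with polynomially many instances. An instance follows from the definitions and earlier instances by distinguishing polynomially many cases, such as the type of a premise or the choice of an origin. Syntactic conditions such as $(u,x)\in D$ or $c\in C$ are constants. When such a condition is the conclusion of a lemma and is false, the derivation refutes the hypothesis of the lemma.

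\begin{lem}\label{lem:prune}
The following have short proofs at every stage $t$.
\begin{enumerate}
\item[(P1)] If $t\ge1$, whatever is kept, live or used at stage $t$ is so at stage $t-1$.
\item[(P2)] Every line other than an axiom keeps an incoming edge. If a binary line keeps both edges, then both pivots are live. If it keeps only $e_j$, then $p_j$ is not live.
\item[(P3)] If $\var(o)\in Z_t$ and $o$ is live, then $\lit(o)$ is true.
\item[(P4)] If $\var(o)\in Z_t$ and $o$ belongs to a used line, then $o$ is not live.
\item[(P5)] If $z_{t+1}$ is universal, the type of a used line is contained in the type of $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(P1) holds for edges by definition. It follows for occurrences by forward induction on lines, and for used lines by backward induction.

(P2) is proved by induction on $t$. If both edges were kept at stage $t-1$, it is read off from the definition. If only $e_j$ was kept, this remains so, and $p_j$ stays non-live by (P1).

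(P3) holds at axioms and is preserved because edges preserve labels.

(P4) is proved by backward induction, and is vacuous for $\Omega$. Any other used line has a kept edge $e$ to a used line $C'$. Suppose $o$ is live. If $o$ is not the pivot of $e$, its image in $C'$ is live, against the induction hypothesis. If $o$ is the pivot, then by (P2) $C'$ keeps both edges and both pivots are live. By (P3), two complementary literals are then true.

(P5) follows by backward induction, since types only grow along kept edges.
\end{proof}

Let $H_t$ be the conjunction of the formulas $\Used^t(C)\to\bar\ell$, where $C$ is an axiom and $\ell$ is a literal of its clause, existential or universal, with $\var(\ell)\in Z_t$. For a universal $u=z_{t+1}$, a \emph{conflict for $u$} is a binary line that is used and keeps both edges at stage $t$, and whose premises have types $\{u\}$ and $\{\bar u\}$ in some order.

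\begin{prop}\label{prop:crit}
Suppose that for every universal $u=z_{t+1}$ we are given an \eF{} derivation, from $\phi$ and $H_t$, that no line is a conflict for $u$. Then a verified strategy for $\Phi$ can be computed in polynomial time.
\end{prop}

\begin{proof}
Assume $\phi$ and all formulas $u\leftrightarrow h_u$. We derive $H_0,\dots,H_n$ in turn, where $H_0$ is empty. Suppose we have $H_t$. By (P1), the conjuncts of $H_{t+1}$ for variables in $Z_t$ follow. If $z_{t+1}$ is existential, the remaining conjuncts are instances of (P4).

Let $z_{t+1}=u$ be universal. By forward induction, no line used at stage $t$ has type $\{u,\bar u\}$. Indeed, axioms are not tautological, and a used line whose kept premises have smaller types can reach this type only by being a conflict. Consider an axiom used at stage $t+1$, and hence at stage $t$. If its clause contains $\bar u$, then (P5) gives $\Has_{\bar u}(\Omega)$, so $u=1$. If its clause contains $u$, then (P5) gives $\Has_u(\Omega)$, so $\neg\Has_{\bar u}(\Omega)$ and $u=0$. This proves $H_{t+1}$.

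Finally, $H_n$ and $\phi$ imply that no axiom is used at stage $n$. By (P2), every used line other than an axiom has a used premise. Forward induction therefore gives $\neg\Used^n(\Omega)$, a contradiction.
\end{proof}

\subsection{Certificates for Dependency Relations}

To exclude conflicts we need to know that $D$ accounts for resolution paths. In the next definition, $R_c(\ell)$ can be read as ``a path from $c$ reaches $\ell$ through clauses that are not satisfied left of $u$''.

\begin{defi}\label{def:cert}
A \emph{certificate} for a dependency relation $D$ gives a circuit $R_c(\ell)$ for every universal $u$, every $c\in\{u,\bar u\}$ and every existential literal $\ell$ right of $u$. It also gives \eF{} derivations from $\phi$ of the following formulas, in which $A\in\phi$, and $\ell,\ell'$ are existential literals right of $u$.
\begin{enumerate}
\item[(R1)] $\neg A_{<u}\to R_c(\ell)$, whenever $c,\ell\in A$.
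\item[(R2)] $\neg A_{<u}\wedge R_c(\bar\ell')\to R_c(\ell)$, whenever $u,\bar u\notin A$ and $\ell,\ell'$ are distinct literals of $A$.
\item[(R3)] $\neg\bigl(R_c(\ell)\wedge R_{\bar c}(\bar\ell)\bigr)$, whenever $(u,\var(\ell))\notin D$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cert}
From $\Phi$ one can compute in polynomial time a certificate that is valid for every $D\supseteq\Dptf(\Phi)$.
\end{lem}

\begin{proof}
Fix $u$. Call two clauses \emph{compatible} if they do not clash on a variable left of $u$. Consider pairs $(A,\ell)$ with $A\in\phi$ and $\ell\in A$ existential and right of $u$. Let $P_c$ be the least set of such pairs with two properties:
\begin{itemize}
\item $(A,\ell)\in P_c$ if $c\in A$;
\item $(A,\ell)\in P_c$ if $u,\bar u\notin A$ and there are $\ell'\in A\setminus\{\ell\}$ and $(A',\bar\ell')\in P_c$ with $A'$ compatible with $A$.
\end{itemize}
Graph search computes $P_c$. Define
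\[
R_c(\ell):=\bigvee_{(A,\ell)\in P_c}\neg A_{<u}.
\]
Then (R1) is immediate. For (R2), take a disjunct $\neg A'_{<u}$ of $R_c(\bar\ell')$. If $A'$ is compatible with $A$, then $\neg A_{<u}$ is a disjunct of $R_c(\ell)$. Otherwise $\neg A_{<u}\wedge\neg A'_{<u}$ contains complementary literals.

For (R3), take $(A,\ell)\in P_c$ and $(A',\bar\ell)\in P_{\bar c}$. If $A$ and $A'$ were compatible, the two sequences witnessing these memberships would join into a pure $u$-path through $\var(\ell)$ with compatible consecutive clauses. That would put $(u,\var(\ell))$ in $\Dptf(\Phi)\subseteq D$. So every disjunct of $R_c(\ell)$ contradicts every disjunct of $R_{\bar c}(\bar\ell)$ on a single variable.
\end{proof}

\subsection{Paths in the Pruned Skeleton}\label{sec:paths}

From here to the end of Section~\ref{sec:irm}, fix a relation $D$ with a certificate and a universal variable $u=z_{t+1}$. All notions refer to stage $t$, the literal $c$ ranges over $\{u,\bar u\}$, and short proofs may use $\phi$ and $H_t$ as hypotheses.

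By (P4), the live occurrences of used lines are right of $u$, so we consider only such occurrences. Write
\[
R_c(o):=R_c(\lit(o)),\qquad \In_c(o):=\Live(o)\wedge R_c\bigl(\overline{\lit(o)}\bigr).
\]
Thus $\In_c(o)$ says that a path from $c$ can enter the line at $o$. If $\In_c(o)$ holds, then it holds for every origin of $o$.

\begin{lem}\label{lem:flow}
The following have short proofs for every used line $C$ whose type is contained in $\{c\}$.
\begin{enumerate}
\item[(a)] If $C$ has type $\{c\}$, then $R_c(o)$ for every live occurrence $o$ of $C$.
\item[(b)] If $\In_c(o')$ for an occurrence $o'$ of $C$, then $R_c(o)$ for every live occurrence $o\ne o'$ of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $C$. The kept premises of $C$ are used and their types are contained in $\{c\}$, so the induction hypothesis applies to them.

\textbf{Axiom.} If $A$ is the clause of $C$, then $H_t$ gives $\neg A_{<u}$. Use (R1) if $c\in A$, and (R2) otherwise.

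\textbf{One kept edge.} The kept premise has the same type as $C$, and distinct live occurrences have distinct origins in it. Both claims are inherited.

\textbf{Two kept edges.} Both pivots are live by (P2). If $R_c(p_j)$ holds, then $\In_c(p_{3-j})$ holds. By (b) for $C_{3-j}$ we obtain:
\begin{center}
$(\dagger)$\quad if $R_c(p_j)$, then $R_c(q)$ for every live occurrence $q\neq p_{3-j}$ of $C_{3-j}$.
\end{center}
For (a), some $C_j$ has type $\{c\}$. Then $R_c$ holds for all its live occurrences, including $p_j$, and $(\dagger)$ covers the other premise. Hence $R_c$ holds for every origin of a live occurrence of $C$.

For (b), let $q'$ be an origin of $o'$ along $e_j$. Then $R_c$ holds for all live occurrences of $C_j$ other than $q'$. These include $p_j$, so $(\dagger)$ covers the other premise. An origin of $o\neq o'$ along $e_j$ differs from $q'$. So $R_c$ holds for every origin of $o$, and hence for $o$.
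\end{proof}

\begin{lem}\label{lem:tools}
The following have short proofs.
\begin{enumerate}
\item[(a)] Let $o$ be an occurrence of a used line $C$ with $\In_{\bar c}(o)$. Suppose $C$ has type $\{c\}$, or $C$ has type $\emptyset$ and an occurrence $o'\ne o$ with $\In_c(o')$. Then $\var(o)$ depends on $u$.
\item[(b)] Let a used binary line keep both edges. Suppose $C_j$ has type $\{c\}$, or $C_j$ has type $\emptyset$ and an occurrence $q\ne p_j$ with $\In_c(q)$. Then $\In_c(p_{3-j})$.
\item[(c)] In a conflict where $C_1$ has type $\{c\}$, we have $\In_{\bar c}(p_1)$ and $\In_c(p_2)$, and the pivot variable depends on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), Lemma~\ref{lem:flow} gives $R_c(o)$, and (R3) applies. In (b), both pivots are live and Lemma~\ref{lem:flow} gives $R_c(p_j)$. For (c), apply (b) to each premise and then (a) to $p_1$.
\end{proof}

\section{Extended Frege+$\forall$-Red p-simulates LD-Q($\mathcal D$)-Res}\label{sec:ldq}

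\subsection{Long-Distance Resolution with Dependencies}

A line of \LDQ{D}~\cite{PSS19} is a set of literals. It may contain both literals of a universal variable $v$, which is often written $v^*$. A refutation derives the empty clause by the following rules.
\begin{itemize}
\item \textbf{Axiom.} Derive a clause of $\phi$.
\item \textbf{Reduction.} Delete the literals of a universal variable $v$ from a clause in which no existential variable depends on $v$.
\item \textbf{Resolution.} From $C_1\ni x$ and $C_2\ni\bar x$, with $x$ existential, derive $(C_1\setminus\{x\})\cup(C_2\setminus\{\bar x\})$. Every other variable $v$ on which $C_1$ and $C_2$ clash must be universal and satisfy $(v,x)\notin D$.
\end{itemize}
The skeleton of a refutation has the same lines. The occurrences of a line are its existential literals, and each edge maps a non-pivot literal to itself.

\subsection{Simulation}

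\begin{lem}\label{lem:ldq}
The following has short proofs. If a used line $C$ has type $\{c\}$ and an occurrence $o$ with $\In_{\bar c}(o)$, then $c\in C$.
\end{lem}

\begin{proof}
We use induction on $C$.

\textbf{Axiom.} The claim holds by the definition of the type.

\textbf{Reduction.} The premise satisfies the same hypotheses, so it contains $c$. By Lemma~\ref{lem:tools}(a), it also contains an existential variable that depends on $u$. The reduced variable is therefore not $u$.

\textbf{Resolution.} It suffices to find $c$ in a premise. Let $q$ be an origin of $o$ along $e_j$. If $C_j$ has type $\{c\}$, the induction hypothesis gives $c\in C_j$. Otherwise $C_j$ has type $\emptyset$, both edges are kept, and $C_{3-j}$ has type $\{c\}$. Since $\In_{\bar c}(q)$ holds, Lemma~\ref{lem:tools}(b) gives $\In_{\bar c}(p_{3-j})$. The induction hypothesis gives $c\in C_{3-j}$.
\end{proof}

\begin{thm}\label{thm:ldq}
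From a QBF, a dependency relation $D$ with a certificate, and an \LDQ{D} refutation, one can compute a verified strategy and an \eFR{} refutation in polynomial time. In particular, \eFR{} p-simulates \LDQ{\mathcal D} for every scheme $\mathcal D\supseteq\Dptf$, including $\Dstd$, $\Drrs$, $\Dtf$ and $\Dpure$.
\end{thm}

\begin{proof}
Consider a conflict for $u$ in which $C_1$ has type $\{c\}$. Lemmas~\ref{lem:tools}(c) and~\ref{lem:ldq} give $c\in C_1$ and $\bar c\in C_2$, and show that the pivot variable depends on $u$. The resolution rule forbids this. So there are short proofs that no line is a conflict. Apply Proposition~\ref{prop:crit} and Lemma~\ref{lem:red}. The last sentence follows from Lemma~\ref{lem:cert}.
\end{proof}

The system \textsf{QRAT} p-simulates \eFR{} (see~\cite{CS24}), and \textsf{DQRAT}$+\Dpure$ p-simulates \textsf{QRAT}~\cite{CP25,CP26}. This gives the conjecture of Chew and Peitl.

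\begin{cor}
Both \textsf{QRAT} and \textsf{DQRAT}$+\Dpure$ p-simulate \LDQ{\Dpure}.
\end{cor}

\section{Extended Frege+$\forall$-Red p-simulates IRM($\mathcal D$)-calc}\label{sec:irm}

\subsection{Expansion with Dependencies}

An \emph{annotation} is a partial map from the universal variables to $\{0,1,*\}$. For an existential literal $\ell$, let $\tau|_\ell$ be the restriction of $\tau$ to the variables on which $\var(\ell)$ depends. The annotation $\tau\circ\sigma$ agrees with $\tau$ where $\tau$ is defined, and with $\sigma$ elsewhere. For a set $C$ of annotated existential literals, put
\[
\inst(\sigma,C)=\{\ell^{(\tau\circ\sigma)|_\ell}\mid \ell^\tau\in C\}.
\]
The calculus \IRM{D} is \textsf{IRM-calc}~\cite{BCJ19} with annotations restricted according to $D$.
\begin{itemize}
\item \textbf{Axiom.} For $A\in\phi$, derive $\{\ell^{\tau|_\ell}\mid \ell\in A\text{ existential}\}$. Here $\tau$ is defined on the universal variables of $A$ and falsifies their literals.
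\item \textbf{Instantiation.} From $C$ derive $\inst(\sigma,C)$, where $\sigma$ takes values in $\{0,1\}$.
\item \textbf{Merging.} From $C\vee\ell^\mu\vee\ell^\sigma$, where $\mu$ and $\sigma$ have the same domain, derive $C\vee\ell^\xi$. The annotation $\xi$ has that domain, takes the common value where $\mu$ and $\sigma$ agree, and is $*$ where they differ.
\item \textbf{Resolution.} From $E_1\vee x^{\tau\cup\xi}$ and $E_2\vee\bar x^{\tau\cup\sigma}$ derive $\inst(\sigma,E_1)\cup\inst(\xi,E_2)$. The domains of $\tau,\xi,\sigma$ are pairwise disjoint, and $\tau$ takes values in $\{0,1\}$.
\end{itemize}
In the skeleton, the occurrences of a line are its annotated literals, and the label of $\ell^\tau$ is $\ell$. An edge maps each non-pivot literal to the literal that the rule produces from it.

\subsection{Following One Annotation}

Let $a(o)\in\{0,1,*,\und\}$ be the value at $u$ of the annotation of $o$, where $\und$ means undefined. Write $\alpha\approx\beta$ if $\alpha=\beta$, or if one of them is $*$ and the other is $0$ or $1$. Note that $\und$ is related only to itself. Let $v_c\in\{0,1\}$ be the value of $u$ that falsifies $c$.

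The rules have two syntactic properties.
\begin{enumerate}
\item[(S1)] Let an edge map $q$ to $o$, where $\var(q)$ depends on $u$. If $a(q)\ne\und$, then $a(o)\in\{a(q),*\}$, and $a(o)=a(q)$ in a resolution step. If $a(q)=\und$, then $a(o)$ is a value that depends only on the edge. Hence an edge preserves $\approx$ between two such occurrences.
\item[(S2)] In a resolution step, either $a(p_1)=a(p_2)\in\{0,1,\und\}$, or exactly one of the two values is $\und$. In the first case, neither edge changes any value at $u$. In the second case, if $a(p_j)=\und$, then $e_j$ replaces $\und$ by $a(p_{3-j})$ on all variables that depend on $u$.
\end{enumerate}

\begin{lem}\label{lem:empty}
The following has short proofs. If a used line $C$ has type $\emptyset$ and distinct occurrences $o,o'$ with $\In_c(o)$ and $\In_{\bar c}(o')$, then $a(o)\approx a(o')$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tools}(a), both $\var(o)$ and $\var(o')$ depend on $u$. We use induction on $C$. In an axiom of type $\emptyset$, both values are $\und$. Otherwise choose origins $q$ of $o$ and $q'$ of $o'$. Every kept premise has type $\emptyset$.

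\textbf{Origins along the same edge.} Then $q\ne q'$. The induction hypothesis gives $a(q)\approx a(q')$, and (S1) applies.

\textbf{Origins along different edges.} Let $q$ be an origin along $e_j$ and $q'$ an origin along $e_{3-j}$. Lemma~\ref{lem:tools}(b) gives $\In_c(p_{3-j})$ and $\In_{\bar c}(p_j)$. The induction hypothesis for the two premises gives
\[
a(q)\approx a(p_j)\qquad\text{and}\qquad a(p_{3-j})\approx a(q').
\]
We follow the cases of (S2).
\begin{itemize}
\item If both pivots have value $\und$, then $a(o)=a(o')=\und$.
\item If both have value $\beta\in\{0,1\}$, then $a(o),a(o')\in\{\beta,*\}$.
\item If only $p_{3-j}$ has value $\und$, then $a(q')=\und$, and so $a(o')=a(p_j)$. Also $a(q)\neq\und$, so $a(o)=a(q)\approx a(p_j)$. The case where only $p_j$ has value $\und$ is symmetric.
\end{itemize}
In each case $a(o)\approx a(o')$.
\end{proof}

\begin{lem}\label{lem:single}
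The following has short proofs. If a used line $C$ has type $\{c\}$ and an occurrence $o$ with $\In_{\bar c}(o)$, then $a(o)\in\{v_c,*\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tools}(a), $\var(o)$ depends on $u$. We use induction on $C$. In an axiom of type $\{c\}$ we have $a(o)=v_c$. Otherwise choose an origin $q$ of $o$. If its premise has type $\{c\}$, the claim follows from the induction hypothesis and (S1).

In the remaining case, $C$ is binary and keeps both edges, $q$ lies in a premise $C_j$ of type $\emptyset$, and $C_{3-j}$ has type $\{c\}$. Lemma~\ref{lem:tools}(b) gives $\In_c(p_j)$ and $\In_{\bar c}(p_{3-j})$. The induction hypothesis yields $a(p_{3-j})\in\{v_c,*\}$, and Lemma~\ref{lem:empty} yields $a(q)\approx a(p_j)$.

If $a(p_j)=\und$, then $a(q)=\und$, and (S2) gives $a(o)=a(p_{3-j})$. If $a(p_j)\neq\und$, then (S2) forces $a(p_j)=a(p_{3-j})=v_c$, and $a(o)=a(q)\approx v_c$. Either way $a(o)\in\{v_c,*\}$.
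\end{proof}

\subsection{Simulation}

\begin{thm}\label{thm:irm}
From a QBF, a dependency relation $D$ with a certificate, and an \IRM{D} refutation, one can compute a verified strategy and an \eFR{} refutation in polynomial time. In particular, \eFR{} p-simulates \IRM{\mathcal D} for every scheme $\mathcal D\supseteq\Dptf$, including $\Dstd$, $\Drrs$, $\Dtf$ and $\Dpure$.
\end{thm}

\begin{proof}
Consider a conflict for $u$ in which $C_1$ has type $\{c\}$. Lemmas~\ref{lem:tools}(c) and~\ref{lem:single} give $a(p_1)\in\{v_c,*\}$ and $a(p_2)\in\{1-v_c,*\}$. Neither value is $\und$, so by (S2) they must be the same element of $\{0,1\}$. This is impossible. So there are short proofs that no line is a conflict. Apply Proposition~\ref{prop:crit} and Lemmas~\ref{lem:red} and~\ref{lem:cert}.
\end{proof}

The calculus \IR{D} is the fragment with no merging and with $\xi=\sigma=\emptyset$ in resolution. The calculus \EXP{D} further requires that each axiom is immediately instantiated by a total assignment.

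\begin{cor}\label{cor:irm}
For every scheme $\mathcal D\supseteq\Dptf$, the calculi \EXP{\mathcal D}, \IR{\mathcal D} and \IRM{\mathcal D} are sound, have strategy extraction, and are p-simulated by \eFR.
\end{cor}

\section{Extended Frege+$\forall$-Red and Universal Pivots}\label{sec:qu}

\subsection{Hardness of QU($\mathcal D$)-Res}

The calculus \QU{D} has the axiom and reduction rules of Section~\ref{sec:ldq}. It allows resolution on any variable, existential or universal, provided that the resolvent is not tautological. It is sound for $\Dstd$ and $\Drrs$~\cite{BB16}. The schemes we have defined do not follow connections through universal variables, and this calculus can exploit such connections.

\begin{thm}\label{thm:qu}
Let $\mathcal D\subseteq\Dstd$ be a dependency scheme. Let $G(X)$ be a prenex QBF with CNF matrix and free variables $X$. In polynomial time one can construct a QBF $\Phi_G$, with a prefix beginning $\exists X\forall u$, and a \QU{\mathcal D} refutation of $\Phi_G$. Every winning strategy for $\Phi_G$ satisfies $h_u(X)=\neg G(X)$.
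\end{thm}

\begin{proof}
Write $G(X)=Q_1y_1\dots Q_my_m\,\psi$. We may assume that $\psi$ and its clauses are non-empty and that no clause is tautological.

\textbf{The formula.} For a variable $g$ we define a set of clauses $\Gamma(g)$, which defends the claim $G(X)=g$. It has private existential variables $f_0,\dots,f_m$, $r_1,\dots,r_m$, and $s_K$ for $K\in\psi$. Let $g_i$ be the literal $g$ if $Q_i=\exists$, and $\bar g$ if $Q_i=\forall$. So $g_i$ says that round $i$ of $G$ belongs to the side claimed to win. The clauses are
\begin{align}
& f_0, \label{c1}\\
& \bar f_{i-1}\vee g_i\vee f_i && (1\le i\le m), \label{c2}\\
& \bar f_{i-1}\vee r_i\vee y_i\vee f_i,\qquad \bar f_{i-1}\vee\bar r_i\vee\bar y_i\vee f_i && (1\le i\le m), \label{c3}\\
& \bar f_m\vee\bar g\vee K && (K\in\psi), \label{c4}\\
& \bar f_m\vee g\vee\textstyle\bigvee_{K\in\psi}s_K, \label{c5}\\
& \bar s_K\vee\bar\ell && (\ell\in K\in\psi). \label{c6}
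\end{align}
The matrix of $\Phi_G$ is $\Gamma(u)\cup\Gamma(b)$, where the two parts have disjoint private variables. The prefix is
\[
\exists X\ \forall u\ \exists b\ \exists\mathbf f_0\ \ \exists\mathbf r_1\,\forall y_1\,\exists\mathbf f_1\ \cdots\ \exists\mathbf r_m\,\forall y_m\,\exists\mathbf f_m\ \ \exists\mathbf s,
\]
where a bold letter stands for both copies. All the $y_i$ are universal in $\Phi_G$.

\textbf{Winning strategies.} Suppose $g=G(X)$. Then the existential player can satisfy $\Gamma(g)$ using only its private variables, as follows. Fix a winning strategy for the side that wins $G(X)$. When $g_i$ is true, set $r_i$ to the move this strategy recommends after $y_1,\dots,y_{i-1}$. Otherwise set $r_i$ arbitrarily. Set $f_i=1$ exactly when $y_j=r_j$ for all $j\le i$ with $g_j$ true. Set $s_K=1$ exactly when $K$ is false.

This satisfies \eqref{c1}--\eqref{c3} and \eqref{c6}. If $f_m=1$, then $y_1,\dots,y_m$ follow the winning strategy, so $\psi$ has value $g$. Hence \eqref{c4} and \eqref{c5} hold as well.

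If a universal strategy has $h_u(X)=G(X)$ for some assignment to $X$, the existential player chooses that assignment, sets $b=G(X)$, and satisfies both parts. So every winning strategy has $h_u(X)=\neg G(X)$.

\textbf{The refutation.} Let $(g,g')$ be $(u,b)$ or $(b,u)$, and mark the private variables of $\Gamma(g')$ with primes. For $i=m,\dots,0$ we derive
\[
T_i:=\bar g\vee g'\vee\bar f_i\vee\bar f'_i .
\]
For each $K\in\psi$, resolve clause \eqref{c4} of $\Gamma(g)$ with the clauses \eqref{c6} of $\Gamma(g')$ on all variables of $K$. This is where universal pivots are used. We obtain $\bar f_m\vee\bar g\vee\bar s'_K$. Resolving these clauses with \eqref{c5} of $\Gamma(g')$ gives $T_m$.

Suppose we have $T_i$ and $Q_i=\exists$. Resolve $T_i$ with clause \eqref{c2} of $\Gamma(g')$, which is $\bar f'_{i-1}\vee g'\vee f'_i$. Resolve the result with each of the clauses \eqref{c3} of $\Gamma(g)$. We obtain
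\[
T_{i-1}\vee r_i\vee y_i\qquad\text{and}\qquad T_{i-1}\vee\bar r_i\vee\bar y_i .
\]
In both clauses $y_i$ is rightmost. Reduce it and resolve on $r_i$ to get $T_{i-1}$. If $Q_i=\forall$, proceed in the same way with clause \eqref{c2} of $\Gamma(g)$, which is $\bar f_{i-1}\vee\bar g\vee f_i$, and the clauses \eqref{c3} of $\Gamma(g')$. No resolvent is tautological.

From $T_0$ and the units \eqref{c1} we get $\bar g\vee g'$. The two choices of $(g,g')$ thus give $\bar u\vee b$ and $u\vee\bar b$. Now $u$ occurs only in $\Gamma(u)$ and $b$ only in $\Gamma(b)$, and these parts share no existential variable right of $u$. Therefore $(u,b)\notin\Dstd(\Phi_G)$. Reduce $u$ in both clauses and resolve on $b$.
\end{proof}

\begin{cor}\label{cor:qu}
Let $\mathcal D\subseteq\Dstd$ be a dependency scheme.
\begin{enumerate}
\item[(a)] Unless $\mathsf P=\PSPACE$, \QU{\mathcal D} does not have strategy extraction and is not p-simulated by \eFR.
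\item[(b)] Unless $\PSPACE\subseteq\mathsf{P/poly}$, it is not simulated by \eFR.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take $X=\emptyset$. A strategy extracted from the refutation of $\Phi_G$ gives the truth value of an arbitrary closed QBF $G$, which is $\PSPACE$-complete to decide~\cite{SM73}. A p-simulation would transfer strategy extraction from \eFR{} to \QU{\mathcal D}.

For (b), every language in $\PSPACE$ is defined on inputs $X$ of length $k$ by a QBF $G_k(X)$ of size polynomial in $k$. A simulation would give polynomial-size \eFR{} refutations of $\Phi_{G_k}$. Strategy extraction would then give polynomial-size circuits for $\neg G_k$.
\end{proof}

An unconditional version of (b) would be a superpolynomial lower bound for \eFR. By~\cite{BBCP20}, this would imply either $\PSPACE\not\subseteq\mathsf{P/poly}$ or a superpolynomial lower bound for \eF.

\subsection{Paths through Universal Variables}

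The hardness disappears if dependencies are computed with universal variables as possible connections. To express this, we give each universal variable an existential copy. Form $\Phi^\circ$ from $\Phi$ by replacing each $\forall v$ in the prefix with $\forall v\,\exists v^\circ$, replacing $v$ by $v^\circ$ in the matrix, and adding the \emph{link clauses} $v\vee\neg v^\circ$ and $\bar v\vee v^\circ$. For existential $x$ put $x^\circ=x$.

Let $D$ be a dependency relation for $\Phi^\circ$. A variable of a clause is \emph{unmerged} if it occurs there with only one sign. The calculus \LQUD{} refutes $\Phi$ using its clauses as axioms and the following rules.
\begin{itemize}
\item \textbf{Reduction.} Delete the literals of a universal $v$ from $C$, provided $(v,z^\circ)\notin D$ for every unmerged variable $z\ne v$ of $C$.
\item \textbf{Resolution.} Resolve on any variable $z$ that is unmerged in both premises. Every other variable $v$ on which the premises clash must be universal and satisfy $(v,z^\circ)\notin D$.
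\end{itemize}
For $D=\Dtrv(\Phi^\circ)$ this is \LQU~\cite{BWJ14}, with reduction taken in the linear order of the prefix.

\begin{thm}\label{thm:lqu}
From a certificate for a dependency relation $D$ for $\Phi^\circ$ and an \LQUD{} refutation of $\Phi$, one can compute an \eFR{} refutation of $\Phi$ in polynomial time. No certificate needs to be supplied if $D\supseteq\Dptf(\Phi^\circ)$.
\end{thm}

\begin{proof}
For a line $C$, obtain $C^\circ$ by replacing every unmerged universal variable $v$ with $v^\circ$. We derive each $C^\circ$ from $\Phi^\circ$ in \LDQ{D}. Axioms translate to axioms. A literal of $v^\circ$ in $C^\circ$ can be \emph{restored} to the corresponding literal of $v$ by resolving with a link clause. This step is legal because $C^\circ$ then contains no literal of $v$.

To reduce $v$, restore it if it is unmerged. The existential variables of the clause are now the $z^\circ$ with $z\neq v$ unmerged, so reduction applies.

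To resolve on $z$, take each $v\neq z$ on which the premises clash, and restore it in any premise where it is unmerged. Then resolve on $z^\circ$. Apart from the pivot, the two clauses clash exactly on these $v$, so the step is legal. Its result is the translation of the resolvent.

Theorem~\ref{thm:ldq} now gives a verified strategy for $\Phi^\circ$. Substitute $v$ for $v^\circ$ throughout. The link clauses become tautologies, the other clauses become $\phi$, and each $h_u$ reads only variables left of $u$ in $\Phi$. So we have a verified strategy for $\Phi$. Apply Lemma~\ref{lem:red}, and Lemma~\ref{lem:cert} for the last sentence.
\end{proof}

\section{Conclusion}

For the schemes $\Dstd$, $\Drrs$, $\Dtf$ and $\Dpure$, the power of \eFR{} depends on the pivots. With existential pivots it p-simulates both long-distance resolution and expansion with merging. With universal pivots it does not, unless $\mathsf P=\PSPACE$, although the simulation returns once paths may pass through universal variables. As in~\cite{CS24}, the simulations are propositional apart from a final sequence of reductions. Here they also share their strategy circuits, which depend only on the skeleton of the proof and the formula being refuted.

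We have not considered dependency variants of Merge Resolution, nor calculi that recompute dependencies during a proof. We also have not constructed certificates for the implication-free schemes of~\cite{BBP24}. Definition~\ref{def:cert} allows arbitrary \eF{} reasoning from the matrix, and for any further scheme such a certificate is all that Theorems~\ref{thm:ldq} and~\ref{thm:irm} require.

\end{document}
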